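\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\title[Sharp eigenvalue asymptotics in the interval]{Sharp eigenvalue asymptotics for the fractional Laplace operator and related operators in the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

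\begin{document}
\sloppy

\begin{abstract}
Let $\lambda_n$ be the eigenvalues of $(-\Delta)^{\alpha/2}$ in $(-1,1)$, and let $\mu_n = n\pi/2-(2-\alpha)\pi/8$. We prove that $0<(-1)^n(\lambda_n-\mu_n^\alpha)<\alpha(2-\alpha)/n^2$ for all $n\ge1$ and $\alpha\in(0,2)$. We find the size of this difference uniformly in both parameters, and we expand $\lambda_n$ to all orders. For $\psi(-\Delta)$, where $\psi$ is any complete Bernstein function, the two-term law is shown to hold with error at most $7\psi(1)/n^2$ for $n \ge 3$, and the third term is found when $\psi$ is unbounded. All results are derived from an exact equation for the $n$-th eigenvalue.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $D=(-1,1)$ and $\alpha\in(0,2)$, and denote by $\lambda_1\le\lambda_2\le\dots$ the eigenvalues of $(-d^2/dx^2)^{\alpha/2}$ in $D$ with zero exterior condition. Put
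\[
 \mu_n=\frac{n\pi}{2}-\frac{(2-\alpha)\pi}{8},\qquad
 c_\alpha=\frac{\Gamma(1+\alpha)}{\pi}\sin\frac{\alpha\pi}{2},\qquad
 \kappa_\alpha=\frac{\alpha c_\alpha}{2^{1+\alpha}} .
\]
Kwa\'snicki~\cite{k12} proved that $|\lambda_n-\mu_n^\alpha|\le C(2-\alpha)\alpha^{-1/2}n^{-1}$ when $n\ge(C'/\alpha)^{3/(2\alpha)}$. He asked for an estimate which does not degenerate as $\alpha\to0$, and for an estimate for the operators $\psi(-d^2/dx^2)$ which is uniform in $\psi$. We answer both questions, with the optimal order of the error.

\begin{theorem}\label{th:uniform}
For all $\alpha\in(0,2)$ and $n\ge1$,
\begin{equation}\label{eq:explicit}
 0<(-1)^n(\lambda_n-\mu_n^\alpha)<\frac{\alpha(2-\alpha)}{n^2}.
\end{equation}
Moreover, there is an absolute constant $C$ such that for all $\alpha\in(0,2)$ and $n\ge1$,
\begin{equation}\label{eq:uniform}
 \lambda_n=\mu_n^\alpha+(-1)^n\,\frac{\kappa_\alpha}{\mu_n^2}\,\frac{e^{r_n}}{1-(n+1)^{-\alpha}},
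 \qquad\text{where}\quad |r_n|\le\frac{C}{\log(n+1)} .
\end{equation}
\end{theorem}

In particular, $|\lambda_n-\mu_n^\alpha|$ lies between two absolute positive multiples of $\alpha(2-\alpha)\bigl(\alpha+1/\log(n+1)\bigr)n^{-2}$. For a fixed $\alpha$ there is a complete asymptotic expansion.

\begin{theorem}\label{th:expansion}
For each $\alpha\in(0,2)$ there are polynomials $p_{jk}$, $q_{jk}$ of degree at most $j$ such that
\begin{equation}\label{eq:expansion}
 \lambda_n\sim\mu_n^\alpha+\sum_{j,k\ge0}\frac{p_{jk}(\log\mu_n)+(-1)^nq_{jk}(\log\mu_n)}{\mu_n^{2+j+k\alpha}},\qquad n\to\infty .
\end{equation}
That is, if $r>0$ is not of the form $j+k\alpha$, then the terms with $j+k\alpha<r$ give $\lambda_n$ with error $O(n^{-2-r})$. All the polynomials are constant if no integer multiple of $\alpha$ is an odd integer.
\end{theorem}

The proof gives a finite procedure for finding each coefficient. For example, if $\alpha=1$ and $\gamma$ is Euler's constant, then
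\begin{equation}\label{eq:cauchy}
 \lambda_n=\mu_n+\frac{(-1)^n}{4\pi\mu_n^2}-\frac{(-1)^n(\log(2\mu_n)+\gamma-\frac12)}{2\pi^2\mu_n^3}-\frac{1}{24\pi^2\mu_n^3}+O\Bigl(\frac{\log^2n}{n^4}\Bigr).
\end{equation}

Now let $\psi$ be any nonzero complete Bernstein function with $\psi(0)=0$ (a constant term would only shift the spectrum). Thus
\begin{equation}\label{eq:psi}
 \psi(\zeta)=b\zeta+\int\frac{\zeta}{\zeta+t^2}\,\frac{2\eta(dt)}{t},
\end{equation}
where $b\ge0$ and $\eta$ is a nonnegative measure on $(0,\infty)$ for which the integral converges. The jump kernel of $\A=\psi(-d^2/dx^2)$ is $J(x)=\int e^{-t|x|}\eta(dt)$. We write the eigenvalues of $\A$ in $D$ as $\lambda_n=\psi(\nu_n^2)$ with $\nu_n>0$. The phase shift of the half-line eigenfunctions, found in~\cite{k11}, is
\begin{equation}\label{eq:theta}
 \thet(\mu)=\frac1\pi\int_0^\infty\frac{\mu}{\xi^2-\mu^2}\,\log\frac{\psi'(\mu^2)(\mu^2-\xi^2)}{\psi(\mu^2)-\psi(\xi^2)}\,d\xi .
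\end{equation}
For $n\ge3$, let $\mu_n$ be the unique solution of $\mu_n+\thet(\mu_n)=n\pi/2$ (see Lemma~\ref{lem:theta}). If $\psi(\zeta)=\zeta^{\alpha/2}$, then $\thet=(2-\alpha)\pi/8$, so this agrees with the earlier notation. Finally, define $\omega=0.278\ldots$ by $\omega e^{1+\omega}=1$, and let $\omega_n=1$ for odd $n$ and $\omega_n=\omega$ for even $n$.

\begin{theorem}\label{th:cbf}
For every $\psi$ as above and every $n\ge3$,
\begin{equation}\label{eq:cbf}
 0\le(-1)^n\bigl(\lambda_n-\psi(\mu_n^2)\bigr)\le\frac{7\psi(1)}{n^2},
 \qquad\quad
 0\le(-1)^n(\nu_n-\mu_n)\le\frac{2\omega_n}{(n-2)\pi}.
\end{equation}
The constants $\omega_n$ are optimal: $\sup_\psi|\nu_n-\mu_n|\sim2\omega_n/(n\pi)$ as $n\to\infty$. If $\psi$ is fixed and unbounded, then
\begin{equation}\label{eq:third}
 \lambda_n=\psi(\mu_n^2)+(-1)^n\bigl(2J(2)+o(1)\bigr)\frac{\psi'(\mu_n^2)}{\psi(\mu_n^2)},\qquad n\to\infty .
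\end{equation}
\end{theorem}

Other intervals are covered by scaling. We do not claim that the constant $7$ in~\eqref{eq:cbf}, or the constant $1$ in~\eqref{eq:explicit}, is optimal.

\bigskip

The three theorems follow from Theorem~\ref{th:exact}, which identifies $\nu_n$, for every $n\ge1$, as the only root of a scalar equation. Section~\ref{sec:aux} contains rough bounds for $\nu_n$ and $\thet$. In Section~\ref{sec:hl} we study an integral equation on the half-line, and in Section~\ref{sec:exact} we relate it to the eigenvalues. Theorem~\ref{th:cbf} is proved in Section~\ref{sec:cbf}, and Theorems~\ref{th:uniform} and~\ref{th:expansion} in Section~\ref{sec:frac}. In Section~\ref{sec:further} we show that the eigenvalues are simple for every $\psi$, and we pass to the limit $\alpha\to0$.

\bigskip

The leading term of $\lambda_n$ is due to Blumenthal and Getoor~\cite{bg}. The two-term law with error $O(1/n)$ was obtained for $\alpha=1$ in~\cite{kkms}, for all $\alpha$ in~\cite{k12}, and for Klein--Gordon square-root operators in~\cite{kkm13}. Kaleta, Kwa\'snicki and Ma{\l}ecki~\cite{kkm16} extended it to each $\psi$ with $\zeta\psi'(\zeta)\to\infty$, and predicted numerically an error $O(n^{-2})$ in the fractional case. This was confirmed by Zhang~\cite{zhang}, whose result is the strongest earlier one that we know. For fixed $\alpha$ he found the term $(-1)^n\kappa_\alpha\mu_n^{-2}$ and the leading part of the remainder, which is of order $n^{-2-\alpha}$, $n^{-3}\log n$ or $n^{-3}$ for $\alpha<1$, $\alpha=1$ or $\alpha>1$, respectively. These terms of~\eqref{eq:expansion} and~\eqref{eq:cauchy} are therefore his. He also gave an exact representation of the eigenfunctions, and used it to bound them and to count their zeros.

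The eigenvalue asymptotics in~\cite{kkms,k12,kkm13,kkm16,zhang} rest on approximate eigenfunctions. We use instead a reduction to an integral equation with kernel $1/(s+t)$. Reductions of this kind go back at least to Ukai~\cite{ukai}, and Chigansky and Kleptsyna~\cite{ck18,ck21} applied them to other fractional eigenproblems for large $n$. The Wiener--Hopf factor that we need is taken from~\cite{k11}. The main point below is that the integral operator is a strict contraction for all $\psi$ and all values of the spectral parameter, and that the solution obeys universal bounds (Lemmas~\ref{lem:key}--\ref{lem:delta}).

\bigskip

We finish with the precise definition of the operator. Let $\F$ be the Hilbert space of those $f\in L^2(\R)$ for which
\begin{equation}\label{eq:form}
 \E(f,f)=\frac1{2\pi}\int_\R\psi(\xi^2)|\hat f(\xi)|^2d\xi
 =b\|f'\|_2^2+\frac12\iint_{\R^2}|f(x)-f(y)|^2J(x-y)\,dx\,dy
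\end{equation}
is finite. The operator $\A_D$ on $L^2(D)$ is associated with the restriction of $\E$ to functions vanishing outside $D$. By dilation and mollification, $C_c^\infty(D)$ is a core of this form. If $\psi$ is unbounded, then $\A_D$ has compact resolvent; otherwise $\psi(\infty)-\A_D$ is compact, positive and injective. In both cases $\A_D$ has an orthonormal basis of eigenfunctions, and its eigenvalues form a nondecreasing sequence in $(0,\psi(\infty))$. See~\cite{kw} for these standard facts.

\begin{notation}
The letter $\eps$ stands for $\pm1$, and $f$ has \emph{parity $\eps$} if $f(-x)=\eps f(x)$. We put $\eps_n=(-1)^{n+1}$, $I_n=[(n-1)\pi/2,\,n\pi/2]$ and $\beta=2-\alpha$. Integrals without limits are over $(0,\infty)$. Throughout, $\mu>0$ is a parameter and $\lambda=\psi(\mu^2)$; dependence on $\mu$ is often omitted.
\end{notation}

\section{Auxiliary estimates}\label{sec:aux}

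The first lemma is known. The upper bound is due to DeBlassie~\cite{d} and Chen and Song~\cite{cs}. The lower bound is due to Nazarov~\cite{naz} for fractional powers, and to Kwa\'snicki and Wszo{\l}a~\cite{kw} in general. We include the argument in order to keep track of parity.

\begin{lemma}\label{lem:bracket}
We have $\nu_n\in I_n$. The eigenvalues of $\A_D$ on functions of parity $\eps$ are the numbers $\lambda_n$ with $\eps_n=\eps$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\E(f,f)\le\psi(\|f'\|_2^2)$ for $f\in H_0^1(D)$ with $\|f\|_2=1$. Next, let $\Delta_N$ be the Neumann Laplacian in $D$. For real $f\in L^2(D)$ and $s>0$,
\[
 \langle(s-\Delta)^{-1}f,f\rangle=\sup_{u\in H^1(\R)}\int_\R\bigl(2fu-(u')^2-su^2\bigr)dx\le\langle(s-\Delta_N)^{-1}f,f\rangle ,
\]
since restricting the integral to $D$ can only increase it. By~\eqref{eq:psi}, $\A_D\ge\psi(-\Delta_N)$ in the sense of forms. The $n$-th Neumann and Dirichlet eigenfunctions of $-\Delta$ in $D$ both have parity $\eps_n$, and their eigenvalues are the squares of the endpoints of $I_n$. By the min-max principle, the $k$-th even eigenvalue of $\A_D$ is therefore $\psi(\nu^2)$ with $\nu\in I_{2k-1}$, and the $k$-th odd one is $\psi(\nu^2)$ with $\nu\in I_{2k}$. This also determines their order.
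\end{proof}

The difference quotient
\begin{equation}\label{eq:R}
 R(\zeta)=R_\mu(\zeta)=\frac{\psi(\zeta)-\lambda}{\zeta-\mu^2}=b+\int\frac{2t\,\eta(dt)}{(t^2+\mu^2)(t^2+\zeta)}
\end{equation}
is a nonzero Stieltjes function. The reciprocal of such a function is a complete Bernstein function (\cite{ssv}, Theorem~7.3). Hence there are $b'\ge0$ and a measure $\rho\ge0$ such that
\begin{equation}\label{eq:N}
 N(\zeta):=\frac{R(0)}{R(\zeta)}=\frac{1-\zeta/\mu^2}{1-\psi(\zeta)/\lambda}
 =1+b'\zeta+\int\frac{\zeta}{\zeta+t^2}\,\frac{2\rho(dt)}{t}.
\end{equation}
For real $\xi$ we have
\begin{equation}\label{eq:Nest}
 1\le N(\xi^2)\le N(1)\max(1,\xi^2),\qquad N(\xi^2)\asymp\frac{1+\xi^2}{1+\psi(\xi^2)},
\end{equation}
where the constants in the second relation depend on $\psi$ and $\mu$.

For earlier estimates of $\thet$, see~\cite{k11,kkm16}. We need the following version.

\begin{lemma}\label{lem:theta}
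We have $0\le\thet(\mu)<\pi/2$ and $|\thet'(\mu)|\le\pi/(2\mu)$. In particular, for $n\ge3$ the equation $\mu+\thet(\mu)=n\pi/2$ has exactly one solution $\mu_n$. It lies in $I_n$, and $|\thet'|\le1/(n-1)$ on $I_n$.
\end{lemma}

\begin{proof}
Substituting $\xi=\mu r$ and $\xi=\mu/r$ in~\eqref{eq:theta}, we get
\[
 \thet(\mu)=\frac1\pi\int_0^1\frac1{1-r^2}\,\log\frac{R_\mu(\mu^2r^2)}{R_\mu(\mu^2/r^2)}\,dr .
\]
Since $R$ is nonincreasing and $\zeta R(\zeta)$ is strictly increasing, the quotient lies in $[1,r^{-4})$. As $\int_0^1|\log r|(1-r^2)^{-1}dr=\pi^2/8$, the first claim follows. (For $\psi(\zeta)=\zeta^{\alpha/2}$ the quotient is $r^{-\beta}$, which gives $\thet=\beta\pi/8$.)

Write $\mu^2=e^u$, $\zeta=e^v$ and $F(u,v)=\log R_\mu(\zeta)$. Normalize the measure integrated in~\eqref{eq:R}, together with an atom $b$ at $t=\infty$, to a probability measure on $(0,\infty]$. The random variables $X=e^u/(t^2+e^u)$ and $Y=e^v/(t^2+e^v)$ take values in $[0,1]$, and
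\[
 \partial_v(\partial_u+\partial_v)F=\operatorname{Cov}(X,Y)+\operatorname{Var}Y-\mathbf E\,Y(1-Y)\in[-\tfrac12,\tfrac12].
\]
The logarithm in the integral equals $F(u,u+2\log r)-F(u,u-2\log r)$, so its derivative in $u$ is at most $2|\log r|$ in absolute value. Thus $|d\thet/du|\le\pi/4$, which is the second claim. The rest follows immediately.
\end{proof}

\section{Estimates on the half-line}\label{sec:hl}

For a function $f$ on $i\R$ we write $[f]=\frac1{2\pi}\int_\R f(i\xi)\,d\xi$; the variable inside the brackets is always $z$. Let $\HH$ be the Hardy space $H^2$ of the half-plane $\real z>0$, with norm $\|h\|^2=[|h|^2]$. The Laplace transform maps $L^2(0,\infty)$ isometrically onto $\HH$. For $h,h_1,h_2\in\HH$ and $\real y>0$,
\begin{equation}\label{eq:hardy}
 [h_1h_2]=0,\qquad\Bigl[\frac{h(z)}{y-z}\Bigr]=\Bigl[\frac{h(-z)}{y+z}\Bigr]=h(y).
\end{equation}
We also use Smirnov's theorem (see~\cite{gar}, Chapter~II): the product of a function in $\HH$ and an outer function belongs to $\HH$ whenever its boundary values are square integrable. The functions $(1+z)^{\pm1}$ and $(z^2+\mu^2)^{\pm1}$ are outer.

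Following~\cite{k11}, define the outer function
\begin{equation}\label{eq:K}
 K(z)=\exp\Bigl(\frac1\pi\int_0^\infty\frac{z\log N(\xi^2)}{z^2+\xi^2}\,d\xi\Bigr),\qquad\real z>0 .
\end{equation}
Then $\log|K|^2$ is the Poisson integral of $\log N(\xi^2)$, so $|K|\ge1$. Since $\log N(\xi^2)$ is real-analytic for $\xi\ne0$, the function $K$ extends analytically across $i\R\setminus\{0\}$, and
\begin{equation}\label{eq:Kprop}
 K(i\xi)K(-i\xi)=|K(i\xi)|^2=N(\xi^2),\qquad K(i\mu)=|K(i\mu)|\,e^{i\thet(\mu)} .
\end{equation}
To see the last formula, replace $N(\xi^2)$ by $N(\xi^2)/N(\mu^2)$ in~\eqref{eq:K}, which divides $K$ by a positive constant, and let $z\to i\mu$. Put
\[
 S(z)=\frac{K(-z)}{K(z)}\quad(z\in i\R),\qquad w(dt)=\frac{\rho(dt)}{K(t)^2},\qquad\sigma(dt)=e^{-2t}w(dt).
\]
Note that $|S|=1$, and that $\int t^k\sigma(dt)<\infty$ for $k\ge-1$.

\begin{lemma}\label{lem:key}
For $h,h_1,h_2\in\HH$ we have $\int|h|^2dw\le\|h\|^2$ and $\int h_1h_2\,dw=-[Sh_1h_2]$.
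\end{lemma}

\begin{proof}
Suppose first that $(1+z)^2h_1$ and $(1+z)^2h_2$ are bounded, and let $g=h_1h_2/K^2$. Then $(1+z)^4g$ is bounded, and $Sh_1h_2=N(-z^2)g$ on $i\R$. By~\eqref{eq:N},
\[
 N(-z^2)=1-b'z^2+\int\Bigl(\frac2t-\frac1{t+z}-\frac1{t-z}\Bigr)\rho(dt),\qquad z\in i\R ,
\]
with a nonnegative integrand. By~\eqref{eq:hardy}, $[g]=[z^2g]=[g/(t+z)]=0$ and $[g/(t-z)]=g(t)$. Fubini's theorem applies by~\eqref{eq:Nest}, and gives $[Sh_1h_2]=-\int g\,d\rho=-\int h_1h_2\,dw$.

Taking $h_1=h$ and $h_2(z)=\overline{h(\bar z)}$, we obtain the inequality for a dense set of $h\in\HH$. It extends to all $h$ by Fatou's lemma, and then the identity extends by continuity.
\end{proof}

Let $V:\HH\to L^2(\sigma)$ be the operator of restriction to $(0,\infty)$. By~\eqref{eq:hardy},
\[
 V^*f(z)=\int\frac{f(t)}{z+t}\,\sigma(dt).
\]
Hence $T=VV^*$ is the nonnegative operator on $L^2(\sigma)$ with kernel $1/(s+t)$. Its trace is $\int(2t)^{-1}\sigma(dt)<\infty$, so $V$ is compact and attains its norm. If $Vh\ne0$, then $\int|h|^2d\sigma<\int|h|^2dw\le\|h\|^2$. Therefore
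\[
 \tau:=\|T\|<1 .
\]
We can thus define $P_\eps=(1-\eps T)^{-1}1$ in $L^2(\sigma)$, and extend it to $\C\setminus(-\infty,0]$ by
\begin{equation}\label{eq:P}
 P_\eps(z)=1+\eps\int\frac{P_\eps(t)}{z+t}\,\sigma(dt).
\end{equation}
Then $P_\eps-1=\eps V^*P_\eps\in\HH$. (If $\sigma=0$, then $P_\eps=1$.) Let
\[
 \delta_\eps(\mu)=-\eps\arg P_\eps(i\mu),\qquad m_\eps=\int P_\eps\,d\sigma,\qquad M=\int d\sigma,\qquad M'=\int(t+t^2)\,\sigma(dt),
\]
where $\arg$ is the principal argument. By the spectral theorem,
\begin{equation}\label{eq:mM}
 \frac M{1+\tau}\le m_\eps\le\frac M{1-\tau}.
\end{equation}

\begin{lemma}\label{lem:m}
We have $P_\eps>0$ on $(0,\infty)$, $m_+\le1$, $m_-\le\omega$, and $m_\eps\le\frac75\psi(1)/\lambda$.
\end{lemma}

\begin{proof}
Suppose that $P_\eps(y)=0$ for some $y>0$, and let $f(t)=P_\eps(t)/(y+t)$. Subtracting~\eqref{eq:P} at $y$ from~\eqref{eq:P} at $t$ gives $f(t)=\eps\frac{y-t}{y+t}\,Tf(t)$. Since $\tau<1$, we get $f=0$ in $L^2(\sigma)$. Then $P_\eps\equiv1$ by~\eqref{eq:P}, a contradiction. As $P_\eps(\infty)=1$, positivity follows.

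Let $h=V^*P_+=P_+-1$. Then $\|h\|^2=\langle TP_+,P_+\rangle=\int P_+^2d\sigma-m_+$. Put
\[
 g(z)=e^{-z}h(z)+\frac{1-e^{-z}}z .
\]
The summands are Laplace transforms of functions supported in $[1,\infty)$ and $[0,1]$, so $\|g\|^2=\|h\|^2+1$. Also, $g(t)\ge e^{-t}P_+(t)>0$ for $t>0$. By Lemma~\ref{lem:key}, $\int P_+^2d\sigma\le\int g^2dw\le\|h\|^2+1$, that is, $m_+\le1$.

Let $h_0=V^*P_-=1-P_-$. For every $h\in\HH$ we have $m_-=\int(1-h)P_-\,d\sigma+\langle h,h_0\rangle$. The choice $h=h_0$ gives $m_-=\int P_-^2d\sigma+\|h_0\|^2$. By the Cauchy--Schwarz inequality in $L^2(\sigma)\oplus\HH$, it follows that
\[
 m_-\le\int|1-h|^2d\sigma+\|h\|^2,\qquad h\in\HH .
\]
Take $h(z)=\omega/(z+p)$ with $2p=1+\omega$. For $t>0$,
\[
 0\le1-h(t)=\frac{1+t-p}{t+p}\le\frac{e^{t-p}}{t+p}.
\]
Since $\|1/(z+p)\|^2=1/(2p)$ and $e^{-2p}=\omega$, Lemma~\ref{lem:key} yields $m_-\le(\omega+\omega^2)/(2p)=\omega$.

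Finally, let $x=\psi(1)/\lambda$. Since $m_\eps\le1$, we may assume that $x<1$. By~\eqref{eq:N},
\[
 \int\frac{2\rho(dt)}{t(1+t^2)}\le N(1)-1\le\frac x{1-x}.
\]
We have $K(t)\ge1$, $t(1+t^2)e^{-2t}\le2e^{-2}$ and $(1+t^2)e^{-2t}\le1$. Hence $M\le e^{-2}x/(1-x)$ and $\tau\le\int(2t)^{-1}\sigma(dt)\le\frac14x/(1-x)$. By~\eqref{eq:mM}, $m_\eps\le M+\tau m_\eps\le M+\tau$. Therefore $m_\eps\le(e^{-2}+\frac14)x+m_\eps x\le\frac75x$.
\end{proof}

\begin{lemma}\label{lem:delta}
We have $0\le\delta_\eps(\mu)\le\arctan(m_\eps/\mu)$. If $\sigma\ne0$, then
\begin{equation}\label{eq:deltaM}
 \frac{M}{(1+\tau)(1+\mu)}\Bigl(1+\frac{2M'}{M\mu^2}\Bigr)^{-1}\le\delta_\eps(\mu)\le\frac{M}{(1-\tau)\mu}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:P},
\[
 \real P_\eps(i\mu)=1+\eps\int\frac{tP_\eps(t)}{\mu^2+t^2}\,\sigma(dt),\qquad
 -\eps\imag P_\eps(i\mu)=\int\frac{\mu P_\eps(t)}{\mu^2+t^2}\,\sigma(dt)\ge0 .
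\]
This proves the first claim for $\eps=1$. For $\eps=-1$, consider the measure $\varpi(dt)=t^{-1}P_-(t)\sigma(dt)$, whose mass is $1-P_-(0^+)\le1$, and let $f(t)=t^2/(\mu^2+t^2)$. Then $\real P_-(i\mu)=1-\int f\,d\varpi>0$. Since $f$ is increasing, Chebyshev's integral inequality gives $\int tf\,d\varpi\ge\int t\,d\varpi\int f\,d\varpi=m_-\int f\,d\varpi$. Hence
\[
 \mu\imag P_-(i\mu)=m_--\int tf\,d\varpi\le m_-\real P_-(i\mu),
\]
as required.

The upper bound in~\eqref{eq:deltaM} now follows from~\eqref{eq:mM}. Since $m_\eps\le1$, we have $|P_\eps(i\mu)|\le1+1/\mu$ and $P_\eps(t)\le1+1/t$, so that $\int t^2P_\eps\,d\sigma\le M'$. By Jensen's inequality, $|\imag P_\eps(i\mu)|\ge m_\eps\mu/(\mu^2+M'/m_\eps)$. The lower bound follows from $\delta_\eps\ge\sin\delta_\eps$ and $m_\eps\ge M/(1+\tau)\ge M/2$.
\end{proof}

\section{Exact equation for eigenvalues}\label{sec:exact}

\begin{theorem}\label{th:exact}
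For every $\psi$ and every $n\ge1$, the number $\nu_n$ is the only solution $\mu>0$ of
\begin{equation}\label{eq:exact}
 \mu+\thet(\mu)=\frac{n\pi}2+(-1)^n\delta_{\eps_n}(\mu).
\end{equation}
In particular, $0\le(-1)^n\bigl(\nu_n+\thet(\nu_n)-n\pi/2\bigr)\le\arctan(\omega_n/\nu_n)$.
\end{theorem}

We first characterize $P_\eps$ by its boundary values. For $Q\in(1+z)\HH$, let
\[
 \B Q(z)=Q(-z)+\eps e^{-2z}S(z)Q(z),\qquad z\in i\R .
\]

\begin{lemma}\label{lem:char}
Let $Q\in(1+z)\HH$. Then $\B Q\in(1+z)\HH$ if and only if $Q$ is a constant multiple of $P_\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key}, $Q\in L^2(\sigma)$. For $\real y>0$, let
\[
 k_y(z)=\frac1{y+z}-\frac1{1+z}=\frac{1-y}{(y+z)(1+z)} .
\]
Since $(1-z)k_y(z)=\frac{1+y}{y+z}-\frac2{1+z}$, formula~\eqref{eq:hardy} for $h=Q/(1+z)$ gives $[Q(-z)k_y]=Q(y)-Q(1)$. Applying also Lemma~\ref{lem:key} with $h_1=e^{-2z}Q/(1+z)$ and $h_2=(1-y)/(y+z)$, we obtain
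\[
 [k_y\B Q]=Q(y)-Q(1)-\eps\int k_yQ\,d\sigma .
\]
Every $f\in L^2(i\R)$ has the form $f_1(z)+f_2(-z)$ with $f_1,f_2\in\HH$, and then $[f/(y+z)]=f_2(y)$. Taking $f=\B Q/(1+z)$, we see that $\B Q\in(1+z)\HH$ if and only if $[k_y\B Q]=0$ for all $y$. This means that $Q-\eps V^*Q$ is a constant $c$ in the half-plane. As $1-\eps T$ is invertible, this is equivalent to $Q=cP_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
For $z\in i\R\setminus\{0\}$, put
\[
 E(z)=e^zK(z)\B P_\eps(z)=e^zK(z)P_\eps(-z)+\eps e^{-z}K(-z)P_\eps(z).
\]
This function is smooth, and $E(-z)=\eps E(z)$. We claim that $\lambda=\psi(\mu^2)$ is an eigenvalue with an eigenfunction of parity $\eps$ if and only if $E(i\mu)=0$.

By the transform of $f$ we mean $\int_\R e^{-zx}f(x)\,dx$ for $z\in i\R$, understood in the sense of distributions when necessary. If $\ph\in\F$ has transform $\Phi$, then by~\eqref{eq:N} and~\eqref{eq:Kprop} the transform of $(\A-\lambda)\ph$ is
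\[
 -\frac{\lambda}{\mu^2}\,\frac{(z^2+\mu^2)\Phi(z)}{K(z)K(-z)} .
\]
Suppose that $U$ and $Q$ are related by $Q=-\eps\mu^2\lambda^{-1}KU$. Then the above transform is equal to $e^{-z}U(z)+\eps e^zU(-z)$ if and only if
\begin{equation}\label{eq:Phi}
 (z^2+\mu^2)\Phi(z)=e^zK(z)\B Q(z).
\end{equation}

Let $\ph$ be an eigenfunction of parity $\eps$. The distribution $g=(\A-\lambda)\ph$ belongs to the dual space $\F^*\subseteq H^{-1}(\R)$, has parity $\eps$, and vanishes in $D$. Choose a smooth $q$ with $q=0$ on $(-\infty,-\frac12]$ and $q(x)+q(-x)=1$. Multiplication by $q$ is bounded on $\F$, by~\eqref{eq:form} and the finiteness of $\int_\R\min(1,x^2)J(x)\,dx$. Hence $qg\in\F^*$, and $qg$ is supported in $[1,\infty)$. Its transform is therefore $e^{-z}U(z)$, where
\[
 U\in(1+z)\HH,\qquad\int_\R\frac{|U(i\xi)|^2}{1+\psi(\xi^2)}\,d\xi<\infty .
\]
By~\eqref{eq:Nest} and Smirnov's theorem, $Q\in(1+z)\HH$. By parity, the transform of $g$ is $e^{-z}U(z)+\eps e^zU(-z)$, so~\eqref{eq:Phi} holds. Thus $\B Q=(z^2+\mu^2)e^{-z}\Phi/K$. Here $e^{-z}\Phi\in\HH$, because $\ph$ vanishes on $(-\infty,-1)$. Since $\ph\in\F$, another application of~\eqref{eq:Nest} and Smirnov's theorem gives $\B Q\in(1+z)\HH$. By Lemma~\ref{lem:char}, $(z^2+\mu^2)\Phi=cE$ for some constant $c$. As $\Phi$ is continuous and not identically zero, we get $c\ne0$ and $E(i\mu)=0$.

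Conversely, suppose that $E(i\mu)=0$, and let $\Phi=E/(z^2+\mu^2)$. This function is bounded near $\pm i\mu$. By~\eqref{eq:Nest} and $P_\eps-1\in\HH$, it is the transform of some $\ph\in\F$ of parity $\eps$. By Lemma~\ref{lem:char} and Smirnov's theorem, $e^{-z}\Phi=K\B P_\eps/(z^2+\mu^2)\in\HH$. So $\ph$ vanishes on $(-\infty,-1)$, and by parity also on $(1,\infty)$. Equation~\eqref{eq:Phi} holds with $Q=P_\eps$, and the corresponding $U$ is a nonzero element of $(1+z)\HH$. Hence $(\A-\lambda)\ph$ is the sum of two nonzero distributions, supported in $[1,\infty)$ and $(-\infty,-1]$. It follows that $\ph\ne0$ and that $\E(\ph,f)=\lambda\langle\ph,f\rangle$ for $f\in C_c^\infty(D)$. The claim is proved.

Let $\Theta_\eps(\mu)=\mu+\thet(\mu)+\eps\delta_\eps(\mu)$. By~\eqref{eq:Kprop}, $E(i\mu)$ is a positive multiple of $e^{i\Theta_\eps}+\eps e^{-i\Theta_\eps}$. For $\eps=\eps_n$, it vanishes exactly when $\Theta_\eps(\mu)\in n\pi/2+\pi\Z$. By Lemma~\ref{lem:bracket} and the claim, this is so for $\mu=\nu_n$. Since $\nu_n\in I_n$ and $\thet,\delta_\eps\in[0,\pi/2)$, we have $|\Theta_\eps(\nu_n)-n\pi/2|<\pi$. Hence $\Theta_\eps(\nu_n)=n\pi/2$, which is~\eqref{eq:exact}.

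If $\mu$ is any solution of~\eqref{eq:exact}, then the claim gives $\mu=\nu_k$ for some $k$ with $\eps_k=\eps_n$. Then $k\pi/2=\Theta_\eps(\mu)=n\pi/2$, so $k=n$. The last statement of the theorem follows from Lemmas~\ref{lem:m} and~\ref{lem:delta}.
\end{proof}

\section{Proof of Theorem~\ref{th:cbf}}\label{sec:cbf}

Let $n\ge3$ and $\eps=\eps_n$. By~\eqref{eq:exact}, Lemma~\ref{lem:theta} and the mean value theorem,
\begin{equation}\label{eq:mvt}
 (-1)^n(\nu_n-\mu_n)=\frac{\delta_\eps(\nu_n)}{1+e_n},\qquad\text{where}\quad|e_n|\le\frac1{n-1}.
\end{equation}
Since $0\le\delta_\eps(\nu_n)\le\omega_n/\nu_n$ and $\nu_n\ge(n-1)\pi/2$, this proves the second part of~\eqref{eq:cbf} and the sign in the first part. By concavity, $\psi(c\zeta)/\psi(\zeta)$ lies between $1$ and $c$. Using the last bound of Lemma~\ref{lem:m}, together with $\mu_n\le\frac32\nu_n$ and $\nu_n\ge n\pi/3$, we get
\[
 |\lambda_n-\psi(\mu_n^2)|\le\lambda_n\,\frac{\nu_n+\mu_n}{\nu_n^2}\,|\nu_n-\mu_n|
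 \le\lambda_n\cdot\frac5{2\nu_n}\cdot\frac{14\,\psi(1)}{5\lambda_n\nu_n}
 \le\frac{63\,\psi(1)}{\pi^2n^2}<\frac{7\psi(1)}{n^2}.
\]

To see that $\omega_n$ is optimal, fix $p_0>0$, and consider $\psi(\zeta)=\zeta+c\zeta/(\zeta+s^2)$ with $s=1/n$ and $cs^2=(p_0n\pi/2)^2$. Define $p>0$ by $p^2=s^2+cs^2/(\mu^2+s^2)$. Then
\[
 N(\zeta)=\frac{p^2}{s^2}\,\frac{\zeta+s^2}{\zeta+p^2},\qquad K(z)=\frac ps\,\frac{z+s}{z+p},
\]
and $\sigma$ is a single atom at $p$, of mass $M=2pe^{-2p}(p-s)/(p+s)$. Hence $P_\eps(z)=1+\eps m_\eps/(z+p)$ with $m_\eps=M/(1-\eps M/(2p))$. As $n\to\infty$, we have $p\to p_0$ uniformly in $\mu\in I_n$. By~\eqref{eq:mvt}, along the indices with $\eps_n=\eps$,
\[
 \frac{n\pi}2\,|\nu_n-\mu_n|\to\frac{2p_0}{e^{2p_0}-\eps}.
\]
For $\eps=1$ the limit tends to $1$ as $p_0\to0$. For $\eps=-1$ and $2p_0=1+\omega$ it is equal to $\omega$.

It remains to prove~\eqref{eq:third}. If $\eta=0$, then $\sigma=0$ and there is nothing to prove, so assume that $\eta\ne0$. Let $\mu\to\infty$. Then $\lambda\to\infty$ and $\lambda/\mu^2\to b$, so for $\zeta>0$,
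\[
 \lambda(N(\zeta)-1)=\frac{\psi(\zeta)-\lambda\zeta/\mu^2}{1-\psi(\zeta)/\lambda}\to\psi(\zeta)-b\zeta .
\]
The left-hand side is the integral of $\zeta(1+t^2)/(\zeta+t^2)$ over $[0,\infty]$ against the measure $2\lambda\rho(dt)/(t(1+t^2))$ with an added atom $\lambda b'$ at infinity. These measures have bounded mass (take $\zeta=1$). By compactness and uniqueness of the representation, they converge weakly on $[0,\infty]$ to $2\eta(dt)/(t(1+t^2))$.

Furthermore, $\log K(t)=\frac1\pi\int(1+r^2)^{-1}\log N(t^2r^2)\,dr$ is nonnegative and nondecreasing in $t$, and it tends to $0$ by~\eqref{eq:Nest} and dominated convergence. So $K\to1$ uniformly on bounded subsets of $(0,\infty)$. It follows that
\[
 \lambda\int t^k\sigma(dt)\to\int t^ke^{-2t}\eta(dt),\qquad k=-1,0,1,2 .
\]
Thus $\lambda M\to J(2)>0$, $\tau\to0$, and $M'/M$ stays bounded. By~\eqref{eq:deltaM}, $\delta_\eps(\mu)\sim J(2)/(\mu\psi(\mu^2))$. Both $\psi(c\zeta)/\psi(\zeta)$ and $\psi'(c\zeta)/\psi'(\zeta)$ tend to $1$ as $c\to1$, uniformly in $\zeta$; the latter because $\psi'$ is nonincreasing and $\zeta^2\psi'(\zeta)$ is nondecreasing. Since $\nu_n/\mu_n\to1$, we conclude from~\eqref{eq:mvt} that
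\[
 \lambda_n-\psi(\mu_n^2)\sim2\mu_n\psi'(\mu_n^2)(\nu_n-\mu_n)\sim(-1)^n\,2J(2)\,\frac{\psi'(\mu_n^2)}{\psi(\mu_n^2)} .
\]
Theorem~\ref{th:cbf} is proved.

\section{Proof of Theorems~\ref{th:uniform} and~\ref{th:expansion}}\label{sec:frac}

In this section $\psi(\zeta)=\zeta^{\alpha/2}$ and $a=\alpha\pi/2$. Theorem~\ref{th:exact} reads
\begin{equation}\label{eq:fracexact}
 \lambda_n^{1/\alpha}=\nu_n=\mu_n+(-1)^n\delta_{\eps_n}(\nu_n),\qquad n\ge1 .
\end{equation}
By Stieltjes inversion, $\rho(dt)=\frac1\pi\imag N(-t^2+i0)\,dt$. By~\eqref{eq:K} and the Poisson formula for $\log|1-z^2|$, we have $K(\mu s)^2=(1+s^2)e^{-L(s)}$, where
\[
 L(s)=\frac2\pi\int_0^\infty\frac{\log|1-r^\alpha s^\alpha|}{1+r^2}\,dr .
\]
Hence $\sigma(dt)=e^{-2t}W(t/\mu)\,dt$, with
\begin{equation}\label{eq:W}
 W(s)=\frac{e^{L(s)}}\pi\imag\frac1{1-s^\alpha e^{ia}}=\frac{\sin a}\pi\,\frac{s^\alpha e^{L(s)}}{|1-s^\alpha e^{ia}|^2}.
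\end{equation}
By Hilbert's inequality, the kernel $1/(s+t)$ has norm $\pi$ on $L^2(0,\infty)$. Therefore
\begin{equation}\label{eq:tau}
 \tau\le\sup_{s>0}\pi W(s)e^{-2\mu s}.
\end{equation}

\begin{lemma}\label{lem:W}
For $s>0$, and with $\ell=\log(1/s)$, we have
\begin{align}
 W(s)&\le\min(\tfrac1\pi,\tfrac\beta2)\min(1,s^\alpha),\label{eq:W1}\\
 \pi W(s)&\le(1+4\ell^2/\pi^2)^{-1/2}&&\text{if }s<1,\label{eq:W2}\\
 W(s)&=\frac{\sin a}\pi\,\frac{s^\alpha}{1-s^\alpha}\,e^{O(\ell^{-2})}&&\text{if }s\le\tfrac12,\label{eq:W3}
\end{align}
where the implied constant is absolute.
\end{lemma}

\begin{proof}
The function $1-z^\alpha$ has no zeros in the upper half-plane, has one simple zero on its boundary, and is comparable to $|z|^\alpha$ in modulus at infinity. So $\log|1-z^\alpha|$ is the Poisson integral of its boundary values. Taking $z=is$ and using $|1-xe^{2ia}|\ge|1-x|$ for $x>0$, we get $|1-s^\alpha e^{ia}|\ge e^{L(s)}$. Thus
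\[
 \pi W(s)\le\frac{\sin a}{|s^{-\alpha}-e^{ia}|}.
\]
The denominator is at least $\max(1,s^{-\alpha})\sin a$, and at least $\max(1,s^{-\alpha})$ if $\alpha\ge1$. Since $\sin a\le\beta\pi/2$, this gives~\eqref{eq:W1}. For $s<1$ the square of the denominator is at least $(\alpha\ell)^2+\sin^2a$, and~\eqref{eq:W2} follows from $\sin a\le\alpha\pi/2$.

Let $s\le\frac12$. We have
\[
 1\le\frac{|1-s^\alpha e^{ia}|^2}{(1-s^\alpha)^2}=1+\frac{\sin^2(a/2)}{\sinh^2(\alpha\ell/2)}\le1+\frac{\pi^2}{4\ell^2}.
\]
Substituting $r=e^{\pm u}$ in the definition of $L$, we find that
\[
 L(s)-\log(1-s^\alpha)=\frac1\pi\int_0^\infty\frac{\log|1-y^2|}{\cosh u}\,du,\qquad y=\frac{\sinh(\alpha u/2)}{\sinh(\alpha\ell/2)} .
\]
The function $x^{-1}\sinh x$ increases and $e^{-x}x^{-1}\sinh x$ decreases. Hence $y\le u/\ell$ for $u\le\ell$, and $u/\ell\le y\le(u/\ell)e^{u-\ell}$ for $u\ge\ell$. Consequently,
\[
 \log|1-u^2/\ell^2|\le\log|1-y^2|\le2\bigl(\log(u/\ell)+u-\ell\bigr)\mathbf 1_{\{u>\ell\}} .
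\]
These bounds do not involve $\alpha$. When they are integrated against $du/\cosh u$, the range $u\le\ell/2$ contributes $O(\ell^{-2})$, and the rest contributes $O(\ell e^{-\ell/4})$. This proves~\eqref{eq:W3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
In this proof all implied constants are absolute. If $\ph\in L^2(D)$ has norm $1$, then $|\hat\ph|^2/(2\pi)$ is a probability density bounded by $1/\pi$. Hence $\lambda_1\ge\frac2\pi\int_0^{\pi/2}\xi^\alpha d\xi$, that is, $\nu_1\ge\frac\pi2(1+\alpha)^{-1/\alpha}$. With Lemma~\ref{lem:bracket}, this shows that
\[
 \frac{n\pi}{2e}\le\mu_n,\nu_n\le\frac{n\pi}2,\qquad\text{and}\qquad\nu_n\ge\frac{n\pi}4\quad\text{if }\alpha\ge1 .
\]
For $\mu\ge\pi/(2e)$ we have $\tau\le\frac34$. Indeed, the expression in~\eqref{eq:tau} is at most $e^{-\pi/(4e)}<\frac34$ for $s\ge\frac14$, by~\eqref{eq:W1}, and at most $(1+4\pi^{-2}\log^24)^{-1/2}<\frac34$ for $s\le\frac14$, by~\eqref{eq:W2}.

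Since $\sigma\ne0$, the lower bound in~\eqref{eq:explicit} follows from~\eqref{eq:fracexact} and~\eqref{eq:deltaM}. For the upper bound, take $\mu=\nu_n$ and $\eps=\eps_n$. The function $2^{-\alpha}\Gamma(1+\alpha)$ is convex, with values $1,\frac12,\frac12$ at $\alpha=0,1,2$. If $\alpha\le1$, it is at most $\beta/2$, so~\eqref{eq:W1} gives $M\le\beta\nu_n^{-\alpha}/(4\pi)$. By~\eqref{eq:deltaM}, $\delta_\eps\le\beta\nu_n^{-1-\alpha}/\pi$, and
\[
 |\lambda_n-\mu_n^\alpha|\le\alpha\min(\mu_n,\nu_n)^{\alpha-1}\delta_\eps\le\frac{4e^2}{\pi^3}\,\frac{\alpha\beta}{n^2}<\frac{\alpha\beta}{n^2}.
\]
If $\alpha\ge1$, then $M\le\beta\nu_n^{-\alpha}/8$ and $\tau\le\sup_sse^{-2\nu_ns}\le2/(e\pi)<\frac14$. Thus $\delta_\eps\le\beta\nu_n^{-1-\alpha}/6$, and
\[
 |\lambda_n-\mu_n^\alpha|\le\alpha(2\nu_n)^{\alpha-1}\delta_\eps\le\frac{16}{3\pi^2}\,\frac{\alpha\beta}{n^2}<\frac{\alpha\beta}{n^2}.
\]
This proves~\eqref{eq:explicit}.

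Let $\chi(\ell)=1-e^{-\alpha\ell}$ and $\Lambda=\log(1+\mu)$. By concavity, $\chi(\ell)/\chi(\ell')$ lies between $1$ and $\ell/\ell'$. We claim that
\begin{equation}\label{eq:deltaunif}
 \delta_\eps(\mu)=\frac{c_\alpha}{(2\mu)^{1+\alpha}\chi(\Lambda)}\,e^{O(1/\Lambda)},\qquad\mu\ge\frac\pi{2e}.
\end{equation}
Suppose that $\mu\ge4$. For $t\le\sqrt\mu$, formula~\eqref{eq:W3} gives
\[
 W(t/\mu)=\frac{\sin a}{\pi\chi(\Lambda)}\,\frac{t^\alpha}{\mu^\alpha}\Bigl(1+O\Bigl(\frac{1+|\log t|}\Lambda\Bigr)\Bigr).
\]
By~\eqref{eq:W1}, the range $t>\sqrt\mu$ contributes $O(\beta\mu^{-\alpha}e^{-\sqrt\mu})$ to $M$ and $M'$. This is negligible, because $\sin a\ge\alpha\beta/2$ and so $\sin a/\chi(\Lambda)\ge\beta/(2\Lambda)$. Hence, with $M_0=c_\alpha2^{-1-\alpha}\mu^{-\alpha}/\chi(\Lambda)$,
\[
 M=M_0(1+O(1/\Lambda)),\qquad M'=O(M_0).
\]
Splitting~\eqref{eq:tau} at $s=\mu^{-1/2}$ and using~\eqref{eq:W1} and~\eqref{eq:W2}, we also get $\tau=O(1/\Lambda)$. By~\eqref{eq:deltaM}, the claim holds for $\mu$ greater than some absolute constant $\mu_*$.

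Now let $\pi/(2e)\le\mu\le\mu_*$. Then $M$ and $M'$ are $O(\beta)$ by~\eqref{eq:W1}. Integrating~\eqref{eq:W3} over $\frac14\le s\le\frac12$, we see that $M$ is at least an absolute multiple of $\beta$. Since $\tau\le\frac34$, formula~\eqref{eq:deltaM} shows that $\delta_\eps(\mu)$ is comparable to $\beta$. So is $c_\alpha(2\mu)^{-1-\alpha}/\chi(\Lambda)$, and~\eqref{eq:deltaunif} follows.

Finally, $\nu_n/\mu_n=e^{O(1/n)}$ and $\log(1+\nu_n)/\log(1+n)=e^{O(1/\log(n+1))}$. By~\eqref{eq:fracexact} and the mean value theorem, $\lambda_n-\mu_n^\alpha=(-1)^n\alpha\mu_n^{\alpha-1}\delta_{\eps_n}(\nu_n)e^{O(1/n)}$. Inserting~\eqref{eq:deltaunif}, we obtain~\eqref{eq:uniform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:expansion}]
Now $\alpha$ is fixed, and constants may depend on it. Let $\Cl$ be the class of functions having an asymptotic expansion $\sum_{j,k\ge0}x^{j+k\alpha}f_{jk}(\log x)$ as $x\to0^+$, where $f_{jk}$ is a polynomial of degree at most $j$. If no integer multiple of $\alpha$ is an odd integer, we require all $f_{jk}$ to be constant. The class $\Cl$ is an algebra, and $G\circ f\in\Cl$ whenever $f\in\Cl$ and $G$ is analytic at $f(0^+)$.

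For $0<\real p<\min(1,\alpha)$ we have the classical integrals
\[
 \int_0^\infty\frac{\log|1-x^\alpha|}{x^{p+1}}\,dx=\frac\pi p\cot\frac{\pi p}\alpha,\qquad
 \frac2\pi\int_0^\infty\frac{r^p\,dr}{1+r^2}=\frac1{\cos(\pi p/2)} .
\]
By Fubini's theorem and Mellin inversion, for $0<c<\min(1,\alpha)$,
\[
 L(s)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{\pi\cot(\pi p/\alpha)}{p\cos(\pi p/2)}\,s^p\,dp .
\]
The integrand decays exponentially in vertical strips, so the contour can be moved arbitrarily far to the right. The possible poles are the points $k\alpha$ and the odd integers. When these are distinct, we obtain
\begin{equation}\label{eq:Lexp}
 L(s)\sim-\sum_{k\ge1}\frac{s^{k\alpha}}{k\cos(ka)}+2\sum_{j\text{ odd}}(-1)^{(j-1)/2}\,\frac{\cot(j\pi/\alpha)}j\,s^j .
\end{equation}
If $k\alpha=j$ is odd, the pole is double, and the two corresponding terms are replaced by $s^j$ times a linear function of $\log s$. In every case $L\in\Cl$. For $s<1$, formula~\eqref{eq:W} reads $W(s)=\frac1\pi e^{L(s)}\sum_{k\ge1}s^{k\alpha}\sin(ka)$. Hence $s^{-\alpha}W(s)\in\Cl$.

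The Neumann series for~\eqref{eq:P} gives $P_\eps(i\mu)=1+\sum_{l\ge1}\eps^lZ_l(\mu)$, where
\begin{equation}\label{eq:Z}
 Z_l(\mu)=\int_{(0,\infty)^l}\frac{W(t_1/\mu)\cdots W(t_l/\mu)\,e^{-2(t_1+\dots+t_l)}}{(i\mu+t_1)(t_1+t_2)\cdots(t_{l-1}+t_l)}\,dt_1\cdots dt_l .
\end{equation}
We have $|Z_l|\le\tau^{l-1}M/\mu$, and both $M$ and $\tau$ are $O(\mu^{-\alpha})$ by~\eqref{eq:W1} and~\eqref{eq:tau}. So the sum over $l>l_0$ is $O(\mu^{-1-(l_0+1)\alpha})$, and it suffices to expand each $Z_l$ separately.

Take $r>\alpha$ not of the form $j+k\alpha$, and let $W_r$ be the sum of the terms in the expansion of $W$ with exponents below $r$. Since $W$ is bounded, we have $W(s)-W_r(s)=O(s^r)$ and $W_r(s)=O(s^\alpha+s^r)$ on the whole of $(0,\infty)$. Also, for every integer $d\ge1$ and all $t>0$,
\[
 \frac1{i\mu+t}=\sum_{j<d}\frac{(-t)^j}{(i\mu)^{j+1}}+O\Bigl(\frac{t^d}{\mu^{d+1}}\Bigr).
\]
Insert these formulas, with $d>r$, in~\eqref{eq:Z}. Since $(t_1+t_2)\cdots(t_{l-1}+t_l)\ge t_2\cdots t_l$, and each variable appears in the numerator with exponent at least $\alpha$, all resulting integrals converge absolutely. The remainders contribute $O(\mu^{-1-r})$. Each of the other terms is a power of $\mu$ times a polynomial in $\log\mu$, of the degree allowed in $\Cl$. Hence $\mu^{1+l\alpha}Z_l$ belongs to $\Cl$ as a function of $x=1/\mu$. The same is then true of $\mu^{1+\alpha}(P_\eps(i\mu)-1)$, and of
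\[
 \mu^{1+\alpha}\delta_\eps(\mu)=-\eps\mu^{1+\alpha}\imag\log P_\eps(i\mu).
\]

It remains to solve~\eqref{eq:fracexact} for $n$ of a fixed parity. Let $\tilde\delta$ be a partial sum of the expansion of $\delta_{\eps_n}$ with error $O(\mu^{-r})$, and note that $\tilde\delta'(\mu)=O(\mu^{-2})$. Define $y_0=\mu_n$ and $y_{l+1}=\mu_n+(-1)^n\tilde\delta(y_l)$. By induction, $\nu_n-y_l=O(n^{-r}+n^{-1-2l})$, and $y_l=\mu_n(1+\mu_n^{-2-\alpha}f_l(1/\mu_n))$ with $f_l\in\Cl$. Therefore $\mu_n^2(y_l^\alpha-\mu_n^\alpha)$ is a function of $1/\mu_n$ of class $\Cl$. As $r$ and $l$ are arbitrarily large, \eqref{eq:expansion} follows by combining the two parities.
\end{proof}

We record the first coefficients. The proof shows that
\[
 \lambda_n-\mu_n^\alpha=(-1)^n\alpha\mu_n^{\alpha-2}\bigl(M+\eps_n\langle T1,1\rangle\bigr)\bigl(1+O(n^{-\min(2,2\alpha)})\bigr),
\]
with $M$ and $T$ taken at $\mu=\mu_n$. Here
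\[
 \langle T1,1\rangle=\int_2^\infty\Bigl(\int e^{-xt}W(t/\mu)\,dt\Bigr)^2dx\sim\frac{c_\alpha^2}{(1+2\alpha)2^{1+2\alpha}\mu^{2\alpha}}.
\]
For $\alpha=1$, the double pole at $p=1$ gives $L(s)=\frac2\pi s(\log s-1)+O(s^2)$. Hence
\[
 M=\frac1{4\pi\mu}-\frac{\log(2\mu)+\gamma-\frac12}{2\pi^2\mu^2}+O\Bigl(\frac{\log^2\mu}{\mu^3}\Bigr),\qquad
 \langle T1,1\rangle=\frac1{24\pi^2\mu^2}+O\Bigl(\frac{\log\mu}{\mu^3}\Bigr),
\]
which proves~\eqref{eq:cauchy}. For $\frac12<\alpha<2$, $\alpha\ne1$, we get from~\eqref{eq:Lexp} that
\begin{multline*}
 \frac{(-1)^n\mu_n^2}{\kappa_\alpha}\,(\lambda_n-\mu_n^\alpha)=1+\frac{(1+\alpha)\cot(\pi/\alpha)}{\mu_n}\\
 +\Bigl(\frac{\Gamma(1+2\alpha)\cos(2a)}{\Gamma(1+\alpha)\cos a}-\frac{(-1)^nc_\alpha}{1+2\alpha}\Bigr)\frac1{(2\mu_n)^\alpha}+O(n^{-\min(2,2\alpha)}).
\end{multline*}
The term of order $\mu_n^{-\alpha}$ for $\alpha<1$, and the term of order $\mu_n^{-1}$ for $\alpha>1$, agree with Theorem~1.1 of~\cite{zhang}.

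\section{Further properties of eigenvalues}\label{sec:further}

Simplicity of the eigenvalues was proved in~\cite{fgmp} for all fractional powers, and in~\cite{kw} for those $\psi$ which have no meromorphic extension to $\C\setminus\{0\}$. Theorem~\ref{th:exact} removes this restriction.

\begin{proposition}[cf. Theorem~1.2 in~\cite{kw}]
For every nonconstant complete Bernstein function $\psi$, all eigenvalues of $\A_D$ are simple.
\end{proposition}

\begin{proof}
We may assume that $\psi(0)=0$. If $\nu_n=\nu_{n+1}=\mu$, then $\mu=n\pi/2$ by Lemma~\ref{lem:bracket}. Subtracting equations~\eqref{eq:exact} for $n$ and $n+1$, we obtain $\delta_+(\mu)+\delta_-(\mu)=(-1)^n\pi/2$. But by Lemmas~\ref{lem:m} and~\ref{lem:delta}, this sum is nonnegative and at most $2(1+\omega)/\pi<1$.
\end{proof}

Since~\eqref{eq:uniform} is uniform in $\alpha$, it also describes the logarithmic Laplace operator, whose symbol is $2\log|\xi|$.

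\begin{proposition}
Let $\lambda_n^{\log}$ be the eigenvalues of the logarithmic Laplace operator in $D$ with zero exterior condition, and let $x_n=(2n-1)\pi/4$. Then for all $n\ge1$,
\[
 \lambda_n^{\log}=2\log x_n+\frac{(-1)^ne^{r_n}}{2x_n^2\log(n+1)},\qquad\text{where}\quad|r_n|\le\frac C{\log(n+1)} .
\]
\end{proposition}

\begin{proof}
By a theorem of Feulefack, Jarohs and Weth~\cite{fjw}, for each $n$ we have $\lambda_n=1+\frac\alpha2\lambda_n^{\log}+o(\alpha)$ as $\alpha\to0$. Subtract $1$ from both sides of~\eqref{eq:uniform}, multiply by $2/\alpha$, and let $\alpha\to0$, using $\kappa_\alpha\sim\alpha^2/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bg} R.~M.~Blumenthal, R.~K.~Getoor, \emph{The asymptotic distribution of the eigenvalues for a class of Markov operators}. Pacific J. Math. 9 (1959), 399--408.

\bibitem{cs} Z.-Q.~Chen, R.~Song, \emph{Two-sided eigenvalue estimates for subordinate processes in domains}. J. Funct. Anal. 226 (2005), 90--113.

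\bibitem{ck18} P.~Chigansky, M.~Kleptsyna, \emph{Exact asymptotics in eigenproblems for fractional Brownian covariance operators}. Stochastic Process. Appl. 128 (2018), 2007--2059.

\bibitem{ck21} P.~Chigansky, M.~Kleptsyna, \emph{Sharp asymptotics in a fractional Sturm--Liouville problem}. Fract. Calc. Appl. Anal. 24 (2021); arXiv:1912.10473.

\bibitem{d} R.~D.~DeBlassie, \emph{Higher order PDEs and symmetric stable processes}. Probab. Theory Related Fields 129 (2004), 495--536.

\bibitem{fgmp} M.~M.~Fall, M.~Ghimenti, A.~M.~Micheletti, A.~Pistoia, \emph{Generic properties of eigenvalues of the fractional Laplacian}. Calc. Var. Partial Differential Equations 62 (2023), no.~233.

\bibitem{fjw} P.~A.~Feulefack, S.~Jarohs, T.~Weth, \emph{Small order asymptotics of the Dirichlet eigenvalue problem for the fractional Laplacian}. J. Fourier Anal. Appl. 28 (2022), no.~18.

\bibitem{gar} J.~B.~Garnett, \emph{Bounded Analytic Functions}. Academic Press, New York, 1981.

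\bibitem{kkm13} K.~Kaleta, M.~Kwa\'snicki, J.~Ma{\l}ecki, \emph{One-dimensional quasi-relativistic particle in the box}. Rev. Math. Phys. 25 (2013); arXiv:1110.5887.

\bibitem{kkm16} K.~Kaleta, M.~Kwa\'snicki, J.~Ma{\l}ecki, \emph{Asymptotic estimate of eigenvalues of pseudo-differential operators in an interval}. J. Math. Anal. Appl. 439 (2016); arXiv:1507.05483.

\bibitem{kkms} T.~Kulczycki, M.~Kwa\'snicki, J.~Ma{\l}ecki, A.~St\'os, \emph{Spectral properties of the Cauchy process on half-line and interval}. Proc. London Math. Soc. 101 (2010), 589--622.

\bibitem{k11} M.~Kwa\'snicki, \emph{Spectral analysis of subordinate Brownian motions on the half-line}. Studia Math. 206 (2011), 211--271.

\bibitem{k12} M.~Kwa\'snicki, \emph{Eigenvalues of the fractional Laplace operator in the interval}. J. Funct. Anal. 262 (2012), 2379--2402; arXiv:1012.1133.

\bibitem{kw} M.~Kwa\'snicki, J.~Wszo{\l}a, \emph{Dirichlet--Neumann bracketing for nonlocal operators}. Preprint, 2026, arXiv:2609.24892.

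\bibitem{naz} A.~I.~Nazarov, \emph{On comparison of fractional Laplacians}. Nonlinear Anal. 218 (2022), no.~112790.

\bibitem{ssv} R.~Schilling, R.~Song, Z.~Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}. 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{ukai} S.~Ukai, \emph{Asymptotic distribution of eigenvalues of the kernel in the Kirkwood--Riseman integral equation}. J. Math. Phys. 12 (1971), 83--92.

\bibitem{zhang} C.~Zhang, \emph{Eigenvalues and eigenfunctions of the fractional Laplacian on the interval}. Preprint, 2026, arXiv:2608.23457.

\end{thebibliography}

\end{document}
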